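\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\PP{\mathscr P}\def\EE{\mathscr E}\def\D{\mathscr D}\def\F{\mathscr F}\def\Q{\mathscr Q}
\def\d{{\rm d}}\def\vv{\varepsilon}\def\nn{\nabla}\def\pp{\partial}
\def\<{\langle}\def\>{\rangle}
\def\supp{{\rm supp}\,}\def\dv{{\rm div}\,}\def\dimB{\overline{\dim}_B\,}
\allowdisplaybreaks

\title{\bf Brownian Type Processes on Wasserstein Spaces: the Optimal Order of the Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intrinsic Laplacian on the Wasserstein space $\PP_2$ over $\R^d$ diverges, so a process whose covariance is the Wasserstein metric needs a singular drift. We determine how singular it must be. If the drift is a distribution of order $r$, then $r\ge 2$ and the states have dimension at most $r-2$. They are finitely supported if $r=2$, and singular if $r\le d+2$. No Markov property is assumed.

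Conversely, for any compactly supported probability measure $\nu$ and any $r>2+\dimB\supp\nu$, we construct an Ornstein--Uhlenbeck type process with drift of order $r$ on the diffeomorphic images of $\nu$. Its generator is defined on all cylindrical functions, the log-Sobolev inequality holds, and its semigroup is compact. In particular, the Dean--Kawasaki equation with space-time white noise has function-valued solutions for some drift of order $r$ if and only if $r>d+2$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find out which drifts turn the divergent Laplacian of the Wasserstein space into the generator of a diffusion. We measure a drift by its order as a Schwartz distribution. The optimal order turns out to be two plus the dimension of the measures on which the process lives.

Write $\PP_2$ for the set of probability measures on $\R^d$ with a finite second moment, and $\W_2$ for the quadratic Wasserstein distance. In the Riemannian structure of \cite{AKR,Otto}, the function $\mu\mapsto\mu(\varphi):=\int\varphi\,\d\mu$ has gradient $\nn\varphi\in L^2(\mu)$. A Brownian motion with drift on $\PP_2$ should therefore satisfy
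\begin{equation}\label{MP}
\d\mu_t(\varphi)=\d A_t(\varphi)+\d M_t(\varphi),\qquad \d\<M(\varphi)\>_t=2\mu_t(|\nn\varphi|^2)\,\d t .
\end{equation}
This is the weak form of the Dean--Kawasaki equation $\pp_t\mu=\pp_tA+\dv(\sqrt{2\mu}\,\xi)$, where $\xi$ is a vector-valued space-time white noise. Earlier work on \eqref{MP} falls into three groups.

Firstly, there are rigidity theorems for particular drifts. Konarovskyi, Lehmann and von Renesse \cite{KLR1} proved that the drift $\alpha\Delta\mu$ admits a solution only if $\alpha$ is an integer and $\mu_t$ is an empirical measure of $\alpha$ particles. They added smooth interaction potentials in \cite{KLR2}. Dello Schiavo and Konarovskyi \cite{DK} showed that there is no solution when the drift is transport by a bounded vector field.

Next, solutions have been found for specially designed singular drifts. On one-dimensional base spaces these include the Wasserstein diffusion of von Renesse and Sturm \cite{RS}, whose drift contains a sum over the gaps of the support, and the modified massive Arratia flow \cite{KR}. In higher dimensions, Dello Schiavo \cite{DS1,DS2} identified the generators of a large class of purely atomic diffusions. Sturm \cite{St} constructed a diffusion from the entropic measure by relaxing the energy. These examples leave open what a drift must look like in general.

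Moreover, Ren and Wang \cite{RW} obtained an Ornstein--Uhlenbeck (OU) type Dirichlet form on $\PP_2$ by projecting a Gaussian measure from a tangent space. It has a fully supported reference measure, a log-Sobolev inequality and a compact semigroup; see \cite{RWW,RRWW} for the associated processes. Its generator is formally the intrinsic Laplacian plus a drift, and \cite[Remark 4.1]{RW} asks for a meaning of this expression on a dense class of functions. Grothaus and Wittmann \cite{GW} recently characterized the generator after modifying the metric by a volatility operator.

\

In this paper the metric is left unchanged and the drift is arbitrary. We say that \eqref{MP} has order $r$ if the variation of $A(\varphi)$ is controlled by $\|\varphi\|_{C^r}$. Let $\nu$ be compactly supported and give at least polynomial mass to small balls centred on its support. Our main result, Theorem \ref{TM}, states that the infimum of the orders of solutions living on bi-Lipschitz images of $\nu$ is
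$$ r(\nu)=2+\dimB\supp\nu,$$
where $\dimB$ is the upper box dimension. It also states that absolutely continuous states are possible if and only if $r>d+2$, and that the threshold for $\sigma$-H\"older densities is $d+2+\sigma$.

The lower bound holds for every solution of \eqref{MP}. Its lowest case says that any drift of order two forces finite support and that no drift of lower order is possible. Thus the rigidity discovered in \cite{KLR1,DK} depends only on the order of the drift. It also follows that the generator in \cite{RW} is never a second order expression on cylindrical functions. The proof applies It\^o's formula to a convex function of local statistics which is homogeneous of degree one, so that light and heavy parts of the measure count equally.

The upper bound is realized by reversible diffusions which keep the properties of the OU process listed above, and whose generators are defined on all cylindrical functions. As in \cite{RW}, the reference measure is a Lipschitz image of a Gaussian measure. The difference is that we compose the random modes instead of adding them. The underlying principle is to choose coordinates in which smooth vector fields act by small perturbations. It goes back to Shavgulidze's quasi-invariant measures on diffeomorphism groups \cite{Sh}; see \cite{DS0} for the use of quasi-invariant measures on the Wasserstein space. The multiscale coordinates used here are designed to reach the optimal order on an arbitrary compact set.

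\

The paper has four more sections. Section 2 defines the order of a drift and passes from an integration by parts formula to a process. Section 3 proves the lower bound. Section 4 constructs the OU type processes. Section 5 combines the two results.

\section{Brownian type processes on the Wasserstein space}

For $r=n+\alpha$ with $n\in\Z_+$ and $\alpha\in[0,1)$, let $\|\varphi\|_{C^r}$ be the sum of the sup-norms of $\varphi,\dots,\nn^n\varphi$ and, when $\alpha>0$, the $\alpha$-H\"older seminorm of $\nn^n\varphi$. We write $C_b^r$ for the corresponding space on $\R^d$, and $B_R$ for the open ball of radius $R$ around $0$. The letter $c$ denotes positive constants which may change from line to line.

\subsection{Intrinsic derivative and Laplacian}

Let $T_\mu:=L^2(\R^d\to\R^d,\mu)$. Let $\F$ be the algebra of cylindrical functions
$$f(\mu)=F(\mu(\varphi_1),\dots,\mu(\varphi_k)),\qquad k\ge1,\ F\in C^\infty(\R^k),\ \varphi_i\in C_c^\infty(\R^d).$$
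For $v\in T_\mu$, the intrinsic derivative is given by
$$D_vf(\mu):=\frac{\d}{\d\vv}\Big|_{\vv=0}f\big(\mu\circ(id+\vv v)^{-1}\big)=\<Df(\mu),v\>_{T_\mu},\qquad Df(\mu)=\sum_i(\pp_iF)\nn\varphi_i .$$
The intrinsic Laplacian of \cite[Section 2.2]{RW} is a sum of two traces over $T_\mu$. The first is always finite:
$${\rm tr}\,D^2f(\mu)=\sum_{i,j}(\pp_i\pp_jF)\,\mu(\<\nn\varphi_i,\nn\varphi_j\>).$$
The second is the trace of multiplication by the matrix $\nn Df(\mu)$. It equals $\sum_{x\in\supp\mu}\dv Df(\mu)(x)$ when the support is finite, and it diverges in general. We therefore merge it with the drift into one functional $\varphi\mapsto b_\mu(\varphi)$, and consider
\begin{equation}\label{GEN}
Lf(\mu)={\rm tr}\,D^2f(\mu)+\sum_i(\pp_iF)\,b_\mu(\varphi_i),\qquad f\in\F.
\end{equation}

\subsection{Order of the drift}

Fix $T>0$ and a filtered probability space satisfying the usual conditions.

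\begin{defn}\label{DEF}
Let $r\ge0$. An adapted, weakly continuous process $(\mu_t)_{t\in[0,T]}$ of probability measures on $\R^d$ is a \emph{Brownian type process of order $r$} if there is a continuous adapted increasing real process $\Gamma$, with $\Gamma_0=0$, such that for every $\varphi\in C_c^\infty(\R^d)$:
\begin{enumerate}
\item[(1)] $\mu_t(\varphi)=\mu_0(\varphi)+A_t(\varphi)+M_t(\varphi)$, where $M(\varphi)$ is a continuous local martingale starting from $0$ with $\<M(\varphi)\>_t=2\int_0^t\mu_s(|\nn\varphi|^2)\,\d s$;
\item[(2)] almost surely, $|A_t(\varphi)-A_s(\varphi)|\le(\Gamma_t-\Gamma_s)\|\varphi\|_{C^r}$ for all $s\le t$.
\end{enumerate}
\end{defn}

\noindent{\bf Remark 2.1.} (1) The drift may depend on the past and on extra randomness. It may also be singular in time, as a reflection term is. A process of order $r$ also has every larger order.

(2) Semimartingale decompositions are unique, so $A(\varphi)$ and $M(\varphi)$ are almost surely linear in $\varphi$. By polarization, $\d\<M(\varphi),M(\psi)\>_t=2\mu_t(\<\nn\varphi,\nn\psi\>)\d t$.

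(3) Let $\mu_t=\sum_{i\le N}m_i\delta_{X^i_t}$, where the $X^i$ are independent with generators $m_i^{-1}\Delta$. Then $\d A_t(\varphi)=\sum_i\Delta\varphi(X_t^i)\,\d t$, so this process has order two.

\subsection{From integration by parts to a diffusion}

For a probability measure $\Lambda$ on $\PP_2$, let
$$\EE(f,g):=\int_{\PP_2}\<Df(\mu),Dg(\mu)\>_{T_\mu}\,\Lambda(\d\mu),\qquad f,g\in\F.$$

\begin{prp}\label{PR}
Assume $\int\mu(|\cdot|^2)^2\Lambda(\d\mu)<\infty$. Suppose there is $\gamma\in L^1(\Lambda)$ such that, for every $\varphi\in C_c^\infty(\R^d)$, some $b_\cdot(\varphi)\in L^2(\Lambda)$ satisfies $|b_\cdot(\varphi)|\le\gamma\|\varphi\|_{C^r}$ and
\begin{equation}\label{IB0}
\int D_{\nn\varphi}g\,\d\Lambda=-\int g(\mu)b_\mu(\varphi)\,\Lambda(\d\mu),\qquad g\in\F.
\end{equation}
Then $(\EE,\F)$ is closable in $L^2(\Lambda)$. The domain of the generator of its closure contains $\F$, and the generator is given there by \eqref{GEN}. The closure is associated with a conservative $\Lambda$-symmetric diffusion on $\PP_2$, whose stationary version is a Brownian type process of order $r$.
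\end{prp}

\begin{proof}
Apply \eqref{IB0} to $\varphi_i$ and $g\,\pp_iF$, and sum over $i$. This gives $\EE(f,g)=-\Lambda(gLf)$ for $f,g\in\F$. Since $\F$ is dense in $L^2(\Lambda)$ and $Lf\in L^2(\Lambda)$, the form respects $\Lambda$-classes and is closable, and its generator extends $(L,\F)$. By the chain rule for $D$, the closure is a conservative strongly local Dirichlet form; see \cite[Chapter I]{BH}.

Regard $\Lambda$ as a measure on the compact metrizable space of sub-probability measures with the vague topology, and let $X$ be its support. By the Stone--Weierstrass theorem the form is regular on $X$. It is therefore associated with a conservative diffusion on $X$, see \cite[Section 7.2]{FOT}.

Take $\chi\in C_c^\infty(\R^d)$, radially non-increasing and equal to $1$ near $0$. The cylindrical functions $\mu(\chi(\cdot/k))$ and $\mu(|\cdot|^2\chi(\cdot/k))$ increase pointwise to $\mu(\R^d)$ and $\mu(|\cdot|^2)$. By the moment assumption, both sequences are Cauchy in the form norm. So the two limits are quasi-continuous, the first equals $1$ quasi-everywhere, and the second is finite quasi-everywhere. By \cite[Sections 2.1 and 4.2]{FOT}, from quasi-every starting point the paths stay in $\PP_2$ and have continuous second moments. Hence they are $\W_2$-continuous.

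Finally, start the process from $\Lambda$. Then $f(\mu_t)-\int_0^tLf(\mu_s)\d s$ is a martingale for $f\in\F$. Taking $f(\mu)=\mu(\varphi)$ and $f(\mu)=\mu(\varphi)^2$ verifies Definition \ref{DEF} with $A_t(\varphi)=\int_0^tb_{\mu_s}(\varphi)\d s$ and $\Gamma_t=\int_0^t\gamma(\mu_s)\d s$.
\end{proof}

\section{Lower bound on the order of the drift}

\subsection{Dimension of the states}

Let $\Q_j$ be the family of half-open dyadic cubes of side $2^{-j}$. For $Q\in\Q_j$, let $3Q$ be the union of $Q$ and its $3^d-1$ neighbours. For a probability measure $\mu$, define
$$N_j(\mu,p):=\#\{Q\in\Q_j:\mu(Q)\ge2^{-pj}\},\qquad \dim^*\mu:=\sup_{p\in\N}\limsup_{j\to\infty}\frac{\log_2^+N_j(\mu,p)}{j}.$$
We will use the following condition.
\begin{enumerate}
\item[$(M)$] $\supp\mu$ is compact, and there are $c,q>0$ such that $\mu(x+B_\rho)\ge c\rho^q$ for all $x\in\supp\mu$ and $\rho\in(0,1]$.
\end{enumerate}
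It holds for every compactly supported doubling measure. Examples are Ahlfors regular measures and the uniform distribution on a cube.

\begin{lem}\label{LD}
Every probability measure $\mu$ is carried by a set whose packing dimension, and hence Hausdorff dimension, is at most $\dim^*\mu$. Under $(M)$, we have $\dim^*\mu=\dimB\supp\mu$.
\end{lem}

\begin{proof}
Let $E_j$ be the union of the cubes counted by $N_j(\mu,d+1)$. For a bounded set $B$ we have $\mu(B\setminus E_j)\le c2^{-j}$. By the Borel--Cantelli lemma, $\mu$ is carried by $\bigcup_n\bigcap_{j\ge n}E_j$. Each intersection has upper box dimension at most $\dim^*\mu$, which proves the first claim.

Under $(M)$, fix an integer $p>q$. For large $j$, every $Q\in\Q_j$ meeting $\supp\mu$ has a cube of mass at least $2^{-pj}$ inside $3Q$. So the number of cubes meeting $\supp\mu$ is at most $3^dN_j(\mu,p)$. It is also at least $N_j(\mu,p')$ for every $p'$, which proves the second claim.
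\end{proof}

Below, ``a.e.'' refers to the measure $\d t\otimes\P$ on $[0,T]\times\Omega$.

\begin{thm}\label{TL}
Let $(\mu_t)$ be a Brownian type process of order $r$. Then the following assertions hold.
\begin{enumerate}
\item[$(1)$] $r\ge2$. If $r=2$, then $\mu_t$ has finite support a.e., and for a constant $c$ depending only on $d$,
$$\E\int_0^T\#\supp\mu_t\,\d t\le c\,\E\Gamma_T.$$
\item[$(2)$] $\dim^*\mu_t\le r-2$ a.e.
\item[$(3)$] If $r\le d+2$, then $\mu_t$ is singular with respect to the Lebesgue measure a.e.
\item[$(4)$] If $\sigma\in(0,1)$ and $r<d+2+\sigma$, then a.e.\ there is no ball on which $\mu_t$ has a strictly positive $\sigma$-H\"older density.
\end{enumerate}
\end{thm}

\subsection{A counting inequality}

Fix an even function $\chi\in C_c^\infty((-\frac32,\frac32)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^d$. For $Q\in\Q_j$ with centre $z$ and side $\vv=2^{-j}$, let
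$$\varphi_Q^0(x):=\chi\Big(\frac{x-z}\vv\Big),\qquad \varphi_Q^1(x):=\frac{x_1-z_1}{\vv}\,\varphi_Q^0(x).$$
Both functions are supported in $3Q$. Moreover, $|\varphi_Q^1|\le2\varphi_Q^0$ and $\int\varphi_Q^1\,\d x=0$. With the convention $0/0=0$, define
$$S_j^\theta(\mu):=\sum_{Q\in\Q_j}\frac{\mu(Q)}{\mu(3Q)}\,1_{\{|\mu(\varphi_Q^1)|\le2\theta\mu(\varphi_Q^0)\}},\qquad\theta\in(0,1].$$
For $\theta=1$ the indicator equals $1$, and we write $S_j:=S_j^1$.

\begin{lem}\label{LK}
There is $c=c(d,r)$ such that, for every Brownian type process of order $r$ and every stopping time $\tau\le T$,
\begin{equation}\label{KEY}
\E\int_0^\tau S_j^\theta(\mu_t)\,\d t\le c\,\theta\big(\vv^2+\vv^{2-r}\,\E\Gamma_\tau\big),\qquad j\ge1,\ \vv=2^{-j},\ \theta\in(0,1].
\end{equation}
\end{lem}

\begin{proof}
For $\delta>0$, let $\Phi(y_0,y_1):=(\delta^2+\theta^2y_0^2+y_1^2)^{1/2}$. This function is smooth and convex, with $|\nn\Phi|\le1$ and $0\le\Phi(y)-\delta\le|y|$. If $|y_1|\le2\theta y_0$, then $\Phi^2\le5(\delta^2+\theta^2y_0^2)$, and so
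\begin{equation}\label{HES}
\pp_{y_1}^2\Phi=\frac{\delta^2+\theta^2y_0^2}{\Phi^3}\ge\frac{5^{-3/2}}{\delta+\theta y_0}.
\end{equation}
Let $\mathscr C\subset\Q_j$ be finite. Put $\varphi_Q:=(\varphi_Q^0,\varphi_Q^1)$ and $Y_t^Q:=\mu_t(\varphi_Q)\in\R^2$. By It\^o's formula,
\begin{align*}
\sum_{Q\in\mathscr C}\big(\Phi(Y_\tau^Q)-\Phi(Y_0^Q)\big)
={}&m_\tau+\sum_{Q\in\mathscr C}\int_0^\tau\<\nn\Phi(Y_t^Q),\d A_t(\varphi_Q)\>\\
&+\sum_{Q\in\mathscr C}\int_0^\tau\!\!\int\sum_{i=1}^d\nn^2\Phi(Y_t^Q)(\pp_i\varphi_Q,\pp_i\varphi_Q)\,\d\mu_t\,\d t,
\end{align*}
where $m$ is a martingale with bounded quadratic variation. We estimate the other three terms.

Since the sets $3Q$ have bounded overlap, the left-hand side is at most $\sum_Q|Y_\tau^Q|\le c$.

For the same reason, $\|\sum_{Q\in\mathscr C}\<y_Q,\varphi_Q\>\|_{C^r}\le c\vv^{-r}$ whenever all $|y_Q|\le1$. Definition \ref{DEF}(2) and linearity give, almost surely,
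$$\Big|\sum_{Q\in\mathscr C}\<y_Q,A_t(\varphi_Q)-A_s(\varphi_Q)\>\Big|\le c\vv^{-r}(\Gamma_t-\Gamma_s)$$
for all rational such $(y_Q)$, and then for all real ones. Passing to the limit in Riemann sums, the term involving $A$ is bounded in absolute value by $c\vv^{-r}\Gamma_\tau$.

In the last term the integrand is non-negative, by convexity. On $Q$ we have $\pp_1\varphi_Q=(0,\vv^{-1})$, and also $\mu_t(\varphi_Q^0)\le\mu_t(3Q)$. Using \eqref{HES} and taking expectations, we obtain
$$\vv^{-2}\,\E\int_0^\tau\sum_{Q\in\mathscr C}\frac{\mu_t(Q)}{\delta+\theta\mu_t(3Q)}\,1_{\{|\mu_t(\varphi_Q^1)|\le2\theta\mu_t(\varphi_Q^0)\}}\,\d t\le c\big(1+\vv^{-r}\,\E\Gamma_\tau\big).$$
Letting $\delta\downarrow0$ and $\mathscr C\uparrow\Q_j$ proves \eqref{KEY}.
\end{proof}

\begin{lem}\label{LS}
There is $c=c(d)$ such that, for every probability measure $\mu$ and all $j,p\in\N$,
$$N_j(\mu,p)\le c(2pj+1)^dS_j(\mu),\qquad \#\supp\mu\le c\liminf_{j\to\infty}S_j(\mu).$$
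\end{lem}

\begin{proof}
Call $Q\in\Q_j$ dominant if $\mu(Q)>0$ and no neighbour has mass larger than $2\mu(Q)$. Each dominant cube contributes at least $(2\cdot3^d)^{-1}$ to $S_j(\mu)$.

Start from a cube of mass at least $2^{-pj}$, and keep moving to a neighbour of more than twice the current mass. After at most $pj$ moves we reach a dominant cube. A given cube is reached from at most $(2pj+1)^d$ starting cubes. This proves the first inequality.

Next, take $k$ points of $\supp\mu$, and $\rho>0$ such that the balls of radius $2\rho$ around them are disjoint. For large $j$, each of the concentric balls of radius $\rho$ meets a cube of mass at least $2^{-(d+1)j}$. A dominant cube lies within distance $cj2^{-j}$ of it. So there are at least $k$ dominant cubes for all large $j$, which proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TL}]
Let $\tau_k:=T\wedge\inf\{t:\Gamma_t\ge k\}$. Then $\Gamma_{\tau_k}\le k$, and almost surely $\tau_k=T$ for large $k$.

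(1) By \eqref{KEY}, Lemma \ref{LS} and Fatou's lemma,
$$\E\int_0^{\tau_k}\#\supp\mu_t\,\d t\le c\liminf_{\vv\to0}\big(\vv^2+\vv^{2-r}\,\E\Gamma_{\tau_k}\big).$$
If $r<2$, this gives $\E\tau_k=0$ for all $k$, which is impossible. If $r=2$, the right-hand side equals $c\,\E\Gamma_{\tau_k}<\infty$. Both claims follow by letting $k\to\infty$.

(2) Let $\alpha>r-2$. By \eqref{KEY}, $\E\int_0^{\tau_k}\sum_j2^{-\alpha j}S_j(\mu_t)\,\d t<\infty$ for every $k$. So $\sup_j2^{-\alpha j}S_j(\mu_t)<\infty$ a.e., and Lemma \ref{LS} gives $\dim^*\mu_t\le\alpha$ a.e.

(3) We may assume $r=d+2$. Let $\mu$ be a probability measure whose absolutely continuous part has density $\rho$, and let $Q=Q_j(x)$ be the cube of $\Q_j$ containing $x$. By the Lebesgue differentiation theorem, for Lebesgue-almost every $x$, as $j\to\infty$,
$$\frac{\mu(Q)}{\vv^d}\to\rho(x),\quad\frac{\mu(3Q)}{\vv^d}\to3^d\rho(x),\quad\frac{\mu(\varphi_Q^0)}{\vv^d}\to\rho(x)\int\chi,\quad\frac{\mu(\varphi_Q^1)}{\vv^d}\to0.$$
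Now $\vv^dS_j^\theta(\mu)$ is the integral over $x$ of the summand at $Q_j(x)$. Fatou's lemma therefore gives
$$\liminf_{j\to\infty}\vv^dS_j^\theta(\mu)\ge3^{-d}\,{\rm Leb}\{\rho>0\},\qquad\theta\in(0,1].$$
Apply this to $\mu_t$, with density $\rho_t$, and use \eqref{KEY} and Fatou's lemma again:
$$\E\int_0^{\tau_k}{\rm Leb}\{\rho_t>0\}\,\d t\le c\,\theta k.$$
Since $\theta$ is arbitrary, $\rho_t=0$ a.e.

(4) Choose $\sigma'\in(0,\sigma)$ with $r<d+2+\sigma'$, and take $\theta=\vv^{\sigma'}$. By \eqref{KEY} and Fatou's lemma, $\liminf_j\vv^dS_j^{\theta}(\mu_t)=0$ a.e.

Suppose that $\mu$ has a strictly positive $\sigma$-H\"older density on a ball. For small cubes in a smaller concentric ball we have
$$|\mu(\varphi_Q^1)|\le C\vv^{d+\sigma},\qquad\mu(\varphi_Q^0)\ge C^{-1}\vv^d,\qquad\mu(Q)\ge C^{-1}\mu(3Q),$$
with $C$ independent of $Q$. Since $\sigma>\sigma'$, this gives $\liminf_j\vv^dS_j^\theta(\mu)>0$. The assertion follows.
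\end{proof}

\subsection{Application to the Gaussian OU process}

Let $\nu\in\PP_2$ be absolutely continuous. Let $G$ be a centred Gaussian measure on $T_\nu$ with full support, and let $N$ be its image under $h\mapsto\nu\circ h^{-1}$. The OU form of \cite[Section 3]{RW} is a Dirichlet form in $L^2(N)$ which extends $(\EE,\F)$ for $\Lambda=N$. Denote its generator by $L^N$, and write $f_\varphi(\mu):=\mu(\varphi)$.

\begin{cor}\label{COU}
Suppose that for some $\gamma\in L^1(N)$ and all $\varphi\in C_c^\infty(\R^d)$, we have $f_\varphi\in\D(L^N)$ and $|L^Nf_\varphi|\le\gamma\|\varphi\|_{C^r}$. Then $r>2$, and $\dim^*\mu\le r-2$ for $N$-almost every $\mu$. If $N$ charges measures with a non-zero absolutely continuous part, then $r>d+2$.
\end{cor}

\begin{proof}
Proposition \ref{PR} applies with $b_\cdot(\varphi)=L^Nf_\varphi$. By Theorem \ref{TL} and stationarity, it remains to show that $N$ is not carried by finitely supported measures.

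Let $V_k\subset T_\nu$ be the closed cone of maps taking at most $k$ values, and suppose $G(V_k)>0$. For $e$ in the Cameron--Martin space of $G$ and small $t>0$, the set $V_k\cap(V_k+te)$ has positive measure. So $e\in V_k-V_k\subset V_{k^2}$. The Cameron--Martin space is dense, hence $V_{k^2}=T_\nu$. This is false, since $id\notin V_{k^2}$. Thus $G(V_k)=0$ for all $k$.
\end{proof}

\section{OU type processes with drift of optimal order}

\begin{thm}\label{TU}
Let $\nu$ be a probability measure with compact support $K$. Let $\sigma\in[0,1)$ and $r>2+\dimB K+\sigma$. Then there is a probability measure $\Lambda$ on $\PP_2$ for which the following assertions hold.
\begin{enumerate}
\item[$(1)$] $\Lambda$-almost every $\mu$ equals $\nu\circ h^{-1}$ for a bi-Lipschitz $C^{1+\sigma}$-diffeomorphism $h$ of $\R^d$. If $\nu$ has no atom, then $\Lambda$ has full support in $(\PP_2,\W_2)$.
\item[$(2)$] There are linear functionals $\beta_\mu$ on $C_b^{r-1}(\R^d;\R^d)$, measurable in $\mu$, and $\gamma\in\bigcap_{p<\infty}L^p(\Lambda)$, such that $|\beta_\mu(v)|\le\gamma(\mu)\|v\|_{C^{r-1}}$ and
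\begin{equation}\label{IBP}
\int D_vf\,\d\Lambda=-\int f(\mu)\beta_\mu(v)\,\Lambda(\d\mu),\qquad f\in\F,\ v\in C_b^{r-1}(\R^d;\R^d).
\end{equation}
\item[$(3)$] $(\EE,\F)$ is closable in $L^2(\Lambda)$. The generator of its closure satisfies $\F\subset\D(L)$ and
$$Lf(\mu)={\rm tr}\,D^2f(\mu)+\beta_\mu(Df(\mu)),\qquad f\in\F.$$
The associated stationary diffusion on $\PP_2$ is a Brownian type process of order $r$.
\item[$(4)$] For some constant $c$, the log-Sobolev inequality holds:
$$\Lambda(f^2\log f^2)\le c\,\EE(f,f),\qquad f\in\D(\EE),\ \Lambda(f^2)=1.$$
Moreover, the semigroup $e^{tL}$ is compact in $L^2(\Lambda)$ for $t>0$.
\end{enumerate}
\end{thm}

Throughout this section we fix $\alpha>\dimB K$, $\kappa\in(\sigma,1)$ and a non-integer $s\le r-1$ such that
\begin{equation}\label{GAP}
\iota:=s-1-\alpha-\kappa>0.
\end{equation}
In particular $s>1$. Let $n:=\lfloor s\rfloor$.

\subsection{Diffeomorphisms at a single scale}

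We need a function $\eta\in C_c^\infty(\R^d)$ such that
\begin{equation}\label{ETA}
\eta(k)=1_{\{k=0\}}\ \ (k\in\Z^d),\qquad \sum_{k\in\Z^d}P(k)\eta(\cdot-k)=P\ \ \text{if }\deg P\le n.
\end{equation}
Such functions are standard in approximation theory. To obtain one, take $\chi_0\in C_c^\infty((-1,1)^d)$ whose integer translates sum to $1$. Let $l_m$, $m\in\{0,\dots,n\}^d$, be the tensor product Lagrange polynomials of the grid $\{0,\dots,n\}^d$, and put $\eta(x):=\sum_m(\chi_0l_m)(x+m)$. Then
$$\sum_kw(k)\eta(x-k)=\sum_{i\in\Z^d}\chi_0(x-i)\sum_mw(i+m)\,l_m(x-i)$$
for any function $w$, and \eqref{ETA} follows. Fix $R\ge2$ with $\supp\eta\subset B_{R-1}$.

Let $\lambda\ge R+1$ be a scale ratio, to be chosen after Lemma \ref{LV}, and put $\ell_j:=\lambda^{-j}$ for $j\ge0$. For $j\ge1$, the nodes of level $j$ are
$$Z_j:=\{z\in\ell_j\Z^d:\ {\rm dist}(z,K)<R\ell_j\}.$$
Since $\alpha>\dimB K$, we have $\#Z_j\le c\ell_j^{-\alpha}$.

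Let $a_j:=a\ell_j^{1+\kappa}$. Given displacements $w_{j,z}\in[-a_j,a_j]^d$ and a vector field $v$, define
$$\psi_j(x):=x+\sum_{z\in Z_j}w_{j,z}\,\eta\Big(\frac{x-z}{\ell_j}\Big),\qquad I_jv(x):=\sum_{z\in Z_j}v(z)\,\eta\Big(\frac{x-z}{\ell_j}\Big).$$
By \eqref{ETA}, $\psi_j(z)=z+w_{j,z}$ for $z\in Z_j$. We take $a=a(\lambda)>0$ so small that, for all $j$ and all displacements,
\begin{equation}\label{SM}
\big\|\ell_j^{-1}(\psi_j-id)(\ell_j\,\cdot)\big\|_{C^{n+2}}\le\lambda^{-s}\ell_j^\kappa\le\tfrac12 .
\end{equation}

\begin{lem}\label{LC}
The maps $\Psi_J:=\psi_1\circ\dots\circ\psi_J$ are bi-Lipschitz, uniformly in $J$ and in the displacements. They converge uniformly to a bi-Lipschitz $C^{1+\sigma}$-diffeomorphism $\Psi$, and
$$\|\Psi-id\|_\infty+\sup_J\|\Psi_J-id\|_\infty\le c\sum_j\max_z|w_{j,z}|.$$
\end{lem}

\begin{proof}
By \eqref{SM}, $\|\nn\psi_j-I\|_\infty\le\frac12\ell_j^\kappa$, which is summable. So all compositions $\psi_i\circ\dots\circ\psi_J$ are uniformly bi-Lipschitz. It follows that $\|\Psi_J-\Psi_{J-1}\|_\infty\le c\max_z|w_{J,z}|$, which gives the convergence and the stated bound.

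Also by \eqref{SM}, $\|\nn\psi_j-I\|_{C^\sigma}\le c\ell_j^{\kappa-\sigma}$, which is summable, and the same holds with $\sigma$ replaced by any $\sigma'\in(\sigma,\kappa)$. By the chain rule, $\nn\Psi_J$ is bounded in $C^{\sigma'}$. Hence $\Psi$ is of class $C^{1+\sigma}$. It is bi-Lipschitz and equals the identity outside a compact set, so it is a diffeomorphism.
\end{proof}

\subsection{Decomposition of a vector field}

We now express the action of a vector field as a motion of the nodes. Each level absorbs the part of the field which it can interpolate, and passes the remainder to the next level. Given $v_1\in C_b^s(\R^d;\R^d)$, define
\begin{equation}\label{REC}
v_{j+1}:=(\nn\psi_j)^{-1}\big\{v_j\circ\psi_j-I_j(v_j\circ\psi_j)\big\},\qquad j\ge1.
\end{equation}
The field $v_j$ is linear in $v_1$ and depends only on the displacements of levels less than $j$.

\begin{lem}\label{LV}
There is $c_0\ge1$, depending only on $d$, $s$, $\eta$ and $R$ and not on $\lambda$, such that
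\begin{equation}\label{VJ}
\sup_{x\in K}\|v_j(x+\ell_{j-1}\,\cdot)\|_{C^s(B_1)}\le c_0^{\,j-1}\ell_{j-1}^s\|v_1\|_{C^s},\qquad j\ge1.
\end{equation}
\end{lem}

\begin{proof}
The case $j=1$ is clear. Suppose that \eqref{VJ} holds for $j$, and call its right-hand side $M$. All constants in this proof are independent of $\lambda$ and $j$.

Fix $x\in K$ and put
$$V(y):=v_j(x+\ell_jy),\qquad u(y):=\ell_j^{-1}(\psi_j-id)(x+\ell_jy).$$
Then $v_j\circ\psi_j(x+\ell_jy)=V(y+u(y))$, and $\|u\|_{C^{n+2}}\le\lambda^{-s}$ by \eqref{SM}.

Let $P$ be the Taylor polynomial of $V$ at $0$ of degree $n$. Since $\ell_j=\ell_{j-1}/\lambda$, the induction hypothesis shows that the coefficients of $P$ are bounded by $cM$. It also shows that the $(s-n)$-H\"older seminorm of $\nn^nV$ on $B_\lambda\supset B_{R+1}$ is at most $\lambda^{-s}M$. Taylor's formula gives
$$\|V-P\|_{C^s(B_{R+1})}\le c\lambda^{-s}M.$$
On $B_R$, write $V\circ(id+u)=P+e$, where
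$$e:=\big\{P\circ(id+u)-P\big\}+(V-P)\circ(id+u).$$
The first term has $C^s(B_R)$-norm at most $cM\|u\|_{C^{n+1}}\le c\lambda^{-s}M$. The second has norm at most $c\|V-P\|_{C^s(B_{R+1})}$, because $id+u$ maps $B_R$ into $B_{R+1}$ and has bounded derivatives up to order $n+1$. Hence $\|e\|_{C^s(B_R)}\le c\lambda^{-s}M$.

Any $z\in\ell_j\Z^d$ for which $\eta((\cdot-z)/\ell_j)$ is not identically zero on $x+B_{\ell_j}$ satisfies $|z-x|<R\ell_j$. So all such $z$ belong to $Z_j$. Therefore, in the variable $y\in B_1$, the operator $I_j$ reproduces $P$ by \eqref{ETA}. It maps $e$ to a function whose $C^s(B_1)$-norm is at most $c\sup_{B_R}|e|$.

Thus the bracket in \eqref{REC} has $C^s(B_1)$-norm at most $c\lambda^{-s}M$ in the variable $y$. Finally, $(I+\nn u)^{-1}$ is bounded in $C^s$. We conclude that $\|v_{j+1}(x+\ell_j\,\cdot)\|_{C^s(B_1)}\le c_0\lambda^{-s}M$, which is \eqref{VJ} for $j+1$.
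\end{proof}

We now fix $\lambda\ge R+1$ such that $c_0\le\lambda^{\iota/2}$, and then fix $a$ as in \eqref{SM}. From here on, constants may depend on $\lambda$ and $a$.

For $z\in Z_j$, put $y_{j,z}:=z+w_{j,z}$. This point lies in $x+B_{\ell_{j-1}}$ for some $x\in K$. So \eqref{VJ} implies
\begin{equation}\label{NODE}
|v_j(y_{j,z})|+\ell_j|\nn v_j(y_{j,z})|+\sup_K|v_{j}|\le c\,\ell_j^{\,s-\iota/2}\|v_1\|_{C^s}.
\end{equation}

\begin{lem}\label{LT}
Let $G$ be a smooth diffeomorphism of $\R^d$, and let $v$ be a vector field with $v_1:=(\nn G)^{-1}v\circ G\in C_b^s$. Put $h_J:=G\circ\Psi_J$. Then
\begin{equation}\label{TEL}
v\circ h_J=\sum_{j=1}^J\sum_{z\in Z_j}\frac{\pp h_J}{\pp w_{j,z}}\,v_j(y_{j,z})+(\nn h_J)\,v_{J+1}.
\end{equation}
\end{lem}

\begin{proof}
Put $h_0:=G$. Multiplying \eqref{REC} by $\nn h_j=(\nn h_{j-1}\circ\psi_j)\nn\psi_j$ gives
$$\big\{(\nn h_{j-1})v_j\big\}\circ\psi_j=(\nn h_{j-1}\circ\psi_j)\,I_j(v_j\circ\psi_j)+(\nn h_j)v_{j+1}.$$
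Compose this with $\psi_{j+1}\circ\dots\circ\psi_J$ and sum over $1\le j\le J$. The sum telescopes, and $(\nn h_0)v_1=v\circ G$. It remains to note that $I_j(v_j\circ\psi_j)$ is the derivative of $\psi_j$ when each $w_{j,z}$ moves with velocity $v_j(y_{j,z})$.
\end{proof}

\subsection{The reference measure}

The maps $\Psi$ stay close to the identity. To obtain full support we compose them with a slowly varying family of large diffeomorphisms.

Let $\mathscr G$ be the set of maps $x\mapsto\vv x+g(x_1)$, where $\vv>0$, $g\in C_b^\infty(\R;\R^d)$, and the first component of $g$ is non-decreasing. This set is convex and contains $id$. Its elements are triangular diffeomorphisms for which $\nn G$ and $(\nn G)^{-1}$ are bounded together with all their derivatives.

\begin{lem}\label{LG}
If $\nu$ has no atom, then after a rotation of the coordinates, $\{\nu\circ G^{-1}:G\in\mathscr G\}$ is dense in $\PP_2$.
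\end{lem}

\begin{proof}
By Fubini's theorem, $(\nu\otimes\nu)\{(x,y):\<x-y,e\>=0\}=0$ for almost every unit vector $e$. So we may assume that the law of $x_1$ under $\nu$ has no atom.

The measures $\sum_{i\le k}p_i\delta_{z^i}$ with $z_1^1<\dots<z_1^k$ are dense in $\PP_2$. Such a measure is the image of $\nu$ under $x\mapsto g(x_1)$, where $g$ is a step function whose first component is non-decreasing. Mollify $g$ and add $\vv x$. The resulting elements of $\mathscr G$ converge to $g(x_1)$ in $L^2(\nu)$.
\end{proof}

If $\nu$ has no atom, choose $G_0,G_1,\dots\in\mathscr G$ such that the measures $\nu\circ G_k^{-1}$ are dense in $\PP_2$. Otherwise take $G_k=id$ for all $k$. By convex interpolation with smooth weights, extend this sequence to a smooth path $(G_\tau)_{\tau\ge0}$ in $\mathscr G$.

Let $B$ be a ball containing $\Psi_J(K)$ for all $J$ and all displacements. Choose a smooth, increasing and unbounded function $H\ge1$ such that, for all $\tau\ge0$ and $v\in C_b^s$,
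\begin{equation}\label{HH}
\|\nn G_\tau\|_\infty+\sup_B|\pp_\tau G_\tau|\le H(\tau),\qquad\|(\nn G_\tau)^{-1}v\circ G_\tau\|_{C^s}\le H(\tau)\|v\|_{C^s}.
\end{equation}
Let $\vartheta:[0,\infty)\to[0,\infty)$ be the inverse of $\tau\mapsto\int_0^\tau(H+H')$. Then
\begin{equation}\label{SLOW}
\vartheta'=\frac1{(H+H')\circ\vartheta},\qquad H(\vartheta(u))\le H(0)+u.
\end{equation}

Next, let $\pi$ be the probability density on $(-1,1)^d$ proportional to $\exp\{-\sum_i(1-\xi_i^2)^{-1}\}$. It extends by zero to a smooth function on $\R^d$, and $|\nn\log\pi|$ has finite moments of all orders under $\pi$. Since $\nn^2(-\log\pi)\ge2I$, Caffarelli's contraction theorem \cite{Ca} provides a $1$-Lipschitz map $\Upsilon$ which sends the standard Gaussian measure on $\R^d$ to $\pi$.

Let $\zeta_0\in\R$ and $\zeta_{j,z}\in\R^d$, for $j\ge1$ and $z\in Z_j$, be independent standard Gaussian variables. Write $\zeta_j:=(\zeta_{j,z})_{z\in Z_j}$, and set
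$$\tau:=\vartheta(|\zeta_0|),\qquad\xi_{j,z}:=\Upsilon(\zeta_{j,z}),\qquad w_{j,z}:=H(\tau)^{-2}a_j\,\xi_{j,z}.$$

\begin{defn}
Let $h:=G_\tau\circ\Psi$ and $h_J:=G_\tau\circ\Psi_J$. Put $\mu:=\nu\circ h^{-1}$ and $\mu^J:=\nu\circ h_J^{-1}$. We define $\Lambda$ as the law of $\mu$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{TU}]
We first record the dependence of $h_J$ on the Gaussian variables. By Lemma \ref{LC}, a variation $\dot w$ of the displacements of one level changes $\Psi_J$ by at most $c\max_z|\dot w_{z}|$ in the sup-norm. Together with \eqref{HH} and \eqref{SLOW}, this gives, for almost every $\zeta$ and uniformly in $J$,
\begin{equation}\label{LIP}
\sup_K|\pp_{\zeta_0}h_J|\le\vartheta'(|\zeta_0|)\Big(H+\frac{cH'}{H^2}\Big)(\tau)\le c,\qquad\sup_K\|\nn_{\zeta_j}h_J\|_{\rm op}\le c\,a_j .
\end{equation}
In particular $\sup_K|h|\le c(1+|\zeta_0|)$, so the moment assumption of Proposition \ref{PR} holds.

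(1) The first claim follows from Lemma \ref{LC}. That lemma also gives
$$\W_2(\mu,\nu\circ G_\tau^{-1})\le H(\tau)\|\Psi-id\|_\infty\le\frac c{H(\tau)}.$$
Suppose that $\nu$ has no atom. Since $\PP_2$ has no isolated point, every open ball contains $\nu\circ G_k^{-1}$ for infinitely many $k$, and so does the concentric ball of half the radius. The path $\tau\mapsto\nu\circ G_\tau^{-1}$ is continuous, $H(\tau)\to\infty$, and $\tau$ charges every open subinterval of $(0,\infty)$. Hence the ball has positive $\Lambda$-measure.

(2) Let $v\in C_b^{r-1}\subset C_b^s$. Put $v_1:=(\nn G_\tau)^{-1}v\circ G_\tau$, and define $v_j$ by \eqref{REC}. Let
\begin{equation}\label{DIV}
\tilde\beta^J(v):=\sum_{j=1}^J\sum_{z\in Z_j}\Big\{(\dv v_j)(y_{j,z})+\frac{H(\tau)^2}{a_j}\big\<v_j(y_{j,z}),\nn\log\pi(\xi_{j,z})\big\>\Big\}.
\end{equation}
By \eqref{NODE} and \eqref{HH}, the sum of the absolute values of all terms, over all $j\ge1$, is at most $\tilde\gamma\|v\|_{C^{r-1}}$, where
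$$\tilde\gamma:=c\,H(\tau)^3\sum_{j\ge1}\ell_j^{\,s-1-\kappa-\iota/2}\sum_{z\in Z_j}\big(1+|\nn\log\pi(\xi_{j,z})|\big).$$
Recall that $\#Z_j\le c\ell_j^{-\alpha}$ and $H(\tau)\le H(0)+|\zeta_0|$. By \eqref{GAP} and Minkowski's inequality,
$$\|\tilde\gamma\|_{L^p(\P)}\le c_p\sum_{j\ge1}\ell_j^{\,\iota/2}<\infty,\qquad1\le p<\infty.$$
Thus, on the event $\{\tilde\gamma<\infty\}$, the limit $\tilde\beta(v):=\lim_J\tilde\beta^J(v)$ exists for all $v$. It is linear in $v$, and $|\tilde\beta(v)|\le\tilde\gamma\|v\|_{C^{r-1}}$.

Let $f\in\F$. Conditionally on $\tau$, the $w_{j,z}$ are independent with smooth compactly supported densities, and $v_j$ does not depend on $w_{j,z}$. Integrate by parts in each $w_{j,z}$ against the field $v_j(z+w_{j,z})$, and sum over $j\le J$ and $z\in Z_j$:
$$\E\sum_{j=1}^J\sum_{z\in Z_j}\big\<\nn_{w_{j,z}}f(\mu^J),v_j(y_{j,z})\big\>=-\E\big[f(\mu^J)\tilde\beta^J(v)\big].$$
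By the chain rule and \eqref{TEL}, the left-hand side equals
$$\E D_vf(\mu^J)-\E\int_K\big\<Df(\mu^J)\circ h_J,(\nn h_J)v_{J+1}\big\>\,\d\nu .$$
By \eqref{NODE}, the last term is bounded by $c_f\,\E[H(\tau)^2]\,\ell_J^{\,s-\iota/2}\|v\|_{C^s}$, which tends to $0$. Since $h_J\to h$ uniformly, dominated convergence yields
$$\E D_vf(\mu)=-\E\big[f(\mu)\tilde\beta(v)\big].$$
Let $\beta_\mu(v)$ and $\gamma(\mu)$ be the integrals of $\tilde\beta(v)$ and $\tilde\gamma$ with respect to a regular conditional distribution of $\zeta$ given $\mu$. Set both equal to zero on the null set where the second integral is infinite. This proves assertion (2).

(3) Apply Proposition \ref{PR} with $b_\mu(\varphi):=\beta_\mu(\nn\varphi)$.

(4) For $f\in\F$, the function $f^J:=f(\mu^J)$ is a bounded Lipschitz function of $(\zeta_0,\dots,\zeta_J)$. By \eqref{LIP}, with $a_0:=1$,
\begin{equation}\label{GR}
|\nn_{\zeta_j}f^J|\le c\,a_j\|Df(\mu^J)\|_{T_{\mu^J}},\qquad0\le j\le J.
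\end{equation}
We have $\sum_ja_j^2<\infty$ and $\E\|Df(\mu^J)\|_{T_{\mu^J}}^2\to\EE(f,f)$. So the Gaussian log-Sobolev inequality \cite{Gr}, applied to $f^J$, gives the stated inequality for $f\in\F$ as $J\to\infty$. It extends to $\D(\EE)$ by Fatou's lemma.

Finally, let $\Pi_k$ be the conditional expectation given $(\zeta_0,\dots,\zeta_k)$. Apply the Gaussian Poincar\'e inequality to $f^J$ in the remaining variables, use \eqref{GR}, and let $J\to\infty$:
$$\E|f(\mu)-\Pi_kf(\mu)|^2\le c\,\EE(f,f)\sum_{j>k}a_j^2 .$$
Let $f\in\F$ range over the set $\{\EE(f,f)+\Lambda(f^2)\le1\}$. By \eqref{GR}, the functions $\Pi_kf(\mu)$ stay bounded in the first Sobolev space of a finite-dimensional Gaussian measure. That space embeds compactly into $L^2$. Since $k$ is arbitrary, the set is totally bounded in $L^2(\Lambda)$. Hence $\D(\EE)$ embeds compactly into $L^2(\Lambda)$, and $e^{tL}$ is compact for $t>0$.
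\end{proof}

\noindent{\bf Remark 4.1.} Formula \eqref{DIV} explains in which sense $L$ is a Laplacian with a drift. For $v=Df(\mu)$, its first term is a sum of divergences over points, like the second trace of Section 2.1. Each node, however, sees only the remainder left by the coarser levels, and this subtraction makes the series converge. The second term is the restoring force on the nodes. It plays the role of the linear drift of an OU process.

\section{The critical order}

For a compactly supported probability measure $\nu$, let $\mathscr O(\nu)$ be the set of its images under bi-Lipschitz homeomorphisms of $\R^d$. We say that a class of measures is \emph{reached at order $r$} if some Brownian type process of order $r$ belongs to it on a set of positive $\d t\otimes\P$-measure.

\begin{thm}\label{TM}
The following assertions hold in every dimension $d\ge1$.
\begin{enumerate}
\item[$(1)$] If $\nu$ satisfies $(M)$, then
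$$\inf\{r:\ \mathscr O(\nu)\text{ is reached at order }r\}=2+\dimB\supp\nu .$$
\item[$(2)$] The class of measures with infinite support is reached at order $r$ if and only if $r>2$.
\item[$(3)$] The class of absolutely continuous measures is reached at order $r$ if and only if $r>d+2$.
\item[$(4)$] For $\sigma\in(0,1)$, the infimum of the orders at which measures with a $\sigma$-H\"older density are reached is $d+2+\sigma$.
\end{enumerate}
In each case, every order above the threshold is realized by a stationary reversible diffusion which belongs to the class a.e., satisfies the log-Sobolev inequality, and has a compact semigroup.
\end{thm}

\begin{proof}
(1) Bi-Lipschitz maps preserve both $(M)$ and the box dimension. By Lemma \ref{LD}, $\dim^*\mu=\dimB\supp\nu$ for all $\mu\in\mathscr O(\nu)$. So Theorem \ref{TL}(2) gives the lower bound. Theorem \ref{TU} with $\sigma=0$ gives the upper bound.

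(2) Necessity is Theorem \ref{TL}(1). For sufficiency, apply Theorem \ref{TU} to a non-atomic $\nu$ supported on a Cantor set of box dimension less than $r-2$.

(3) and (4). The lower bounds are Theorem \ref{TL}(3) and (4), since a continuous probability density is strictly positive on some ball. For the upper bounds, apply Theorem \ref{TU} to $\nu=\rho\,\d x$ with $\rho\in C_c^\infty(\R^d)$, taking $\sigma=0$ for (3). Then $\dimB\supp\nu=d$, and $\nu\circ h^{-1}$ has the compactly supported density $(\rho\circ h^{-1})|\det\nn h^{-1}|$, which is of class $C^\sigma$.
\end{proof}

\noindent{\bf Remark 5.1.} We close with the limits of these results.
\begin{enumerate}
\item[(1)] Assertions (2) and (3) decide the endpoint. In general, (1) and (4) do not say whether the infimum is attained.
\item[(2)] Without $(M)$, the infimum in (1) is only shown to be at most $2+\dimB\supp\nu$ and at least $2+\inf_{\mu\in\mathscr O(\nu)}\dim^*\mu$.
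\item[(3)] The diffusions of Theorem \ref{TU} are defined by their Dirichlet forms, and hence from quasi-every starting point. Uniqueness for the martingale problem of $(L,\F)$ is not addressed.
\end{enumerate}

\end{document}
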